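\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\sS}{\mathsf S}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\lm}{\langle m\rangle}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\title{Strong-loss limit and spin-charge separation\\ for the Fermi-Hubbard chain}
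\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study spin-$\frac12$ fermions which hop on $\Z$ and are removed at a large rate
when two of them occupy the same site. We identify the limit of the infinite system
on the quantum Zeno time scale, for all macroscopic times. Spin and charge become
independent. The charge is in a generalized Gibbs state whose momentum distribution
solves a nonlinear kinetic equation, and the ordered sequence of spins evolves by
deletion of neighboring singlets. The limiting density decreases to the modulus of
the magnetization. The proof combines a description of the stationary states of the
hard-core dynamics with velocity averaging and a smoothing estimate.
\end{abstract}

\section{Introduction}

A lattice gas with strong on-site two-body losses decays more slowly when the loss
rate is increased. This many-body Zeno effect has been observed for bosons \cite{Sy}
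and for two-component fermions \cite{Zhu}, \cite{Sp}. Formal perturbation theory
\cite{GR}, \cite{Zhu} leads to hard-core particles which move fast and are lost
slowly. In one dimension the fast motion has infinitely many conserved quantities,
and the problem is to find their evolution.

For spinless bosons, Rossini et al.\ \cite{Ro} obtained rate equations by assuming
that the state is a time-dependent generalized Gibbs ensemble \cite{LLR}. They named
fermions as a further problem. For fermions only singlet pairs can be lost \cite{FF},
so the losses depend on the spins. Rosso, Biella, De Nardis and Mazza \cite{RBDM}
proposed an approximate theory, which they compared with simulations on up to $12$
sites. It postulates that spin and charge are independent and that the charge state is
Gaussian, and it closes the equations phenomenologically. To our knowledge, neither
postulate has been justified, and the exact equations have not been found even
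formally.

Here we prove both postulates and derive the exact equations, starting from the
Lindblad equation of the infinite Hubbard chain. The equations differ from those of
\cite{RBDM}.

The proof has three parts. We first eliminate the doubly occupied sites. We then
describe the stationary states of the fast motion. Finally, we show that the
parameters of these states do not fluctuate on any mesoscopic scale. The last two
parts correspond to the one-block and two-blocks estimates of Guo, Papanicolaou and
Varadhan \cite{GPV}. The damping needed in the last part comes from the spins: a loss
between two sites reduces the coherence between them.

\subsection{Model}

Let $\psi_{x\sigma}$, $x\in\Z$, $\sigma=\uparrow,\downarrow$, satisfy the canonical
anticommutation relations (CAR), and set
$$
H=-J\sum_{x,\sigma}(\psi_{x\sigma}^*\psi_{x+1,\sigma}+\psi_{x+1,\sigma}^*\psi_{x\sigma}),
\qquad d_x=\psi_{x\downarrow}\psi_{x\uparrow},\qquad D_x=d_x^*d_x .
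$$
Observables always commute with the particle number. Fix $U\in\R$ and put
$\la=\frac12+iU$. The generator is $L_K=K\cH+K^2\cD$, where
$$
\cH X=i[H,X],\qquad \cD X=\sum_x\big(d_x^*Xd_x-\bar\la D_xX-\la XD_x\big).
$$
Thus the hopping amplitude is $KJ$, the loss rate is $K^2$ and the interaction is
$K^2U$. We take $J>0$ with $2J^2=|\la|^2$, which only fixes the units of $K$ and of
time. After the Jordan-Wigner transformation, $L_K$ is a nearest-neighbor Lindblad
generator on $\bigotimes_x\C^4$, so it generates a semigroup in infinite volume
\cite{NVZ}. We write $\om^K_t=\om^{\rm in}\circ e^{tL_K}$.

For a finite interval $I$, we identify the space of states without doubly occupied
sites with
\begin{equation}\label{eq:OS}
\bigoplus_N {\textstyle\bigwedge^N}\ell^2(I)\otimes(\C^2)^{\otimes N},
\end{equation}
as in \cite{OS}. The vector $\psi^*_{x_1\sigma_1}\cdots\psi^*_{x_N\sigma_N}|0\rangle$,
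$x_1<\dots<x_N$, corresponds to
$a^*_{x_1}\cdots a^*_{x_N}|0\rangle\otimes|\sigma_1\dots\sigma_N\rangle$, where the
$a_x$ are spinless fermions. We call the two factors the charge and the spin word.
Let $\cA$ be the quasi-local algebra of observables on the spaces \eqref{eq:OS}, and
let $\cC\subset\cA$ consist of those acting on the charge only. Translations are
denoted by $\tau_x$.

Let $\pi$ be the compression of an observable of the original system to
\eqref{eq:OS}. In the other direction, let $\iota$ be the tensor product over the sites
of the maps $X\mapsto X\oplus\langle0|X|0\rangle$ from $M_3(\C)$ to $M_4(\C)$. Then
$\hat\om^K_t=\om^K_t\circ\iota$ is the state on $\cA$ obtained by emptying the doubly
occupied sites.

Let $\om$ be a translation-invariant state on $\cA$. Its momentum distribution
$0\le n\le1$ and its density $\rho$ are defined by
$$
c_m:=\om(a_0^*a_m)=\int e^{ikm}n(k)\,dk,\qquad \rho=c_0,
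$$
where $dk$ is the normalized measure on $\R/2\pi\Z$. Let $S$ be the shift of the spin
labels. For an observable $O$ of the spins $1,\dots,m$, let $\Sigma_I(O)=\sum_jS^jO$,
the sum being over all positions in the word of $I$. Since $\Sigma_I(O)$ is additive
in $I$ up to $m\|O\|$, the limit
\begin{equation}\label{eq:nu}
\nu(O)=\lim_{|I|\to\infty}|I|^{-1}\om(\Sigma_I(O))
\end{equation}
exists, uniformly in $\om$. If $\rho>0$, then $\mu=\nu/\rho$ is a shift-invariant state
of a spin chain, which we call the spin state of $\om$.

Conversely, let $\gamma_n$ be the gauge-invariant quasi-free state with momentum
distribution $n$, and let $\mu$ be shift-invariant. We define the state
$\gamma_n\boxtimes\mu$ on $\cA$ by $A\otimes O\mapsto\gamma_n(A)\mu(O)$ on each summand
of \eqref{eq:OS}.

\subsection{Main result}

Let $s_j$ be the map which contracts the spins $j,j+1$ with the singlet
$(\langle\uparrow\downarrow|-\langle\downarrow\uparrow|)/\sqrt2$ and so shortens the
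word by two letters. Put $P_j=s_j^*s_j$ and
$$
p=\mu(P_1),\qquad q=\mu(s_2^*s_1),\qquad
R(n)=2\iint(\sin k-\sin k')^2n(k)n(k')\,dk\,dk' .
$$
Note that $|q|\le p$, and that $R(n)>0$ when $\rho>0$. For $O$ acting on the spins
$1,\dots,m$, set
$$
\cG O=\sum_{j=2}^m s_j^*Os_j-\sum_{j=0}^m\big(\la P_jO+\bar\la OP_j\big).
$$
For $m\ge0$, set
$$
\Phi_m(c,p,q)=-4p\iint e^{ikm}(\sin k-\sin k')^2n(k)n(k')\,dk\,dk'
-(p-q)\sum_{0<x<m}\Delta_{x,m},
$$
$$
\Delta_{x,m}=\det\begin{pmatrix}
c_0&c_1-c_{-1}&c_{m-x}\\
c_{-1}-c_1&2c_0-c_2-c_{-2}&c_{m-x-1}-c_{m-x+1}\\
c_x&c_{x+1}-c_{x-1}&c_m\end{pmatrix},
$$
and $\Phi_{-m}=\overline{\Phi_m}$. The limit equations are
\begin{equation}\label{eq:limit}
\frac{d}{dt}c_m=\Phi_m(c,p,q),\qquad
\frac{d}{dt}\big(\rho\,\mu(O)\big)=R(n)\,\mu(\cG O).
\end{equation}
A solution is a family $(n_t,\mu_t)$, with $0\le n_t\le1$, $\rho_t>0$ and $\mu_t$ a
shift-invariant state, which satisfies \eqref{eq:limit} for all $m$ and all local $O$.

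Let $\rho_0,n_0,\mu_0$ be associated with $\om^{\rm in}\circ\iota$. Our assumptions are
the following.
\begin{itemize}
\item[(A1)] $\om^{\rm in}$ is invariant and ergodic under translations, and $\rho_0>0$.
\item[(A2)] $\mu_0$ is ergodic under $S^2$, and $\mu_0(P_1)>0$.
\end{itemize}

\begin{theorem}\label{thm:main}
Under {\rm(A1)} and {\rm(A2)}, the following hold.\\
{\rm(1)} The system \eqref{eq:limit} has a unique solution $(n_t,\mu_t)_{t\ge0}$ starting
from $(n_0,\mu_0)$. As $K\to\infty$, the quantities $c_m$ and $\nu(O)$ of $\hat\om^K_t$
converge to those of this solution, locally uniformly in $t\ge0$.\\
{\rm(2)} For every local observable $X$ and every $\varphi\in C_c([0,\infty))$,
$$
\lim_{K\to\infty}\int\varphi(t)\,\om^K_t(X)\,dt
=\int\varphi(t)\,(\gamma_{n_t}\boxtimes\mu_t)(\pi X)\,dt .
$$
{\rm(3)} As $t\to\infty$, $\rho_t$ decreases to $|\mathbf m|$, where
$\mathbf m=\rho_0\mu_0(\vec\sigma_1)$ and $\vec\sigma$ is the vector of Pauli matrices.
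\end{theorem}

The assumptions hold for every translation-invariant product state in which a singly
occupied site has positive probability and a mixed spin state. The initial state need
not be quasi-free, and its spin and charge may be correlated. Condition (A2) excludes
spin order of period two, so the N\'eel state, also studied in \cite{RBDM}, is not
covered. We obtain no rate of convergence.

The basic example has one particle per site and independent unpolarized spins. There
$n_0=1$, $p=\frac14$ and $q=-\frac18$, and \eqref{eq:limit} gives
$$
\partial_tn_t(k)\big|_{t=0}=-\big(1+\tfrac14\cos2k\big).
$$
The closure of \cite{RBDM} for this state has $\frac1{16}$ in place of $\frac14$.
Part (3) confirms the prediction made there that the density tends to zero. If one
formally puts $p=q=1$, the first equation in \eqref{eq:limit} becomes the bosonic
equation of \cite{Ro}.

In Section \ref{sec:2} we eliminate the doubly occupied sites. Section \ref{sec:3}
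describes the local equilibria. Some of them have pairing, because the hopping has
additional staggered conserved quantities, cf.\ \cite{Fa}. These are controlled in
Section \ref{sec:4}. Section \ref{sec:5} contains the estimates on the limit equations,
and the proof of Theorem \ref{thm:main} is completed in Section \ref{sec:6}.

Rigorous Zeno limits are known for systems of fixed finite size, see \cite{BFNPY},
\cite{CHL}. Convergence to quasi-free states under a free evolution was proved under
clustering assumptions in \cite{LR}, \cite{GKFGE}. Such assumptions are not available
for our limit points. Sums over intermediate sites, like the one in $\Phi_m$, also occur
in the formal theory of losses for hard-core bosons \cite{BDD}.

\section{Elimination of the doubly occupied sites}\label{sec:2}

We fix $T>0$. Constants may depend on $U$ and $T$. By translation invariance, the
particle density decreases at the rate $2K^2\om^K_t(D_0)$. Hence
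\begin{equation}\label{eq:D}
\int_0^\infty\om^K_t(D_0)\,dt\le K^{-2}.
\end{equation}

\subsection{The effective generator}

Let $\cH_0=\pi\cH\iota$. It acts only on the charge, by
$\cH_0a_x=iJ(a_{x+1}+a_{x-1})$, and generates a group $\alpha_s$. On a large interval,
let $N_x$ be the number of particles to the left of $x$. Set $b_x=(a_{x+1}-a_{x-1})a_x$
and
$$
B_x=\sum_j1_{\{N_x=j\}}b_x\otimes s_{j+1},\qquad
W_x(O)=\sum_jb_x^*1_{\{N_x=j\}}b_x\otimes S^jO,
$$
$$
\cK=\sum_x\cK_x,\qquad \cK_xX=B_x^*XB_x-\la B_x^*B_xX-\bar\la XB_x^*B_x .
$$
The operator $B_x$ acts on the sites $x-1,x,x+1$.

The next formula is read on the product of the Fock space of the interval with
$\bigoplus_N(\C^2)^{\otimes N}$, where single $a_x$'s make sense. Let $X_-$ be a product
of $k$ creation operators to the left of $x-1$, and $X_+$ a product of $k$ annihilation
operators to the right of $x+1$. Since $X_-X_+$ raises $N_x$ by $k$,
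\begin{equation}\label{eq:string}
\cK_x(X_-X_+)=-X_-W_x(\Gamma_k)X_+,\qquad
\Gamma_k=\la P_{k+1}+\bar\la P_1-s_{k+1}^*s_1 .
\end{equation}
We have $\Gamma_k+\Gamma_k^*=(s_1-s_{k+1})^*(s_1-s_{k+1})$. We write
$Y=\Gamma_2+\Gamma_2^*\ge0$, an observable of four spins.

\begin{lem}\label{lem:zeno}
If $X\in\cA$ acts on at most $r$ sites, not necessarily consecutive, then for $t\le T$,
$$
\Big|\hat\om^K_t(X)-\hat\om^K_0(X)-\int_0^t\hat\om^K_s(K\cH_0X+\cK X)\,ds\Big|
\le \frac{Cr^2}{K}\|X\| .
$$
\end{lem}

\begin{proof}
The one-site terms of $\cD$ have the eigenvalues $0,-1,-\la,-\bar\la$, and
$\Pi=\iota\pi$ is the product of their spectral projections for $0$. Let
$X_1=-\cD^{-1}(1-\Pi)\cH\iota X$. This is a sum of $O(r)$ terms, one for each bond. In
each of them $\cD^{-1}(1-\Pi)$ acts only on that bond, so its norm is at most $C\|X\|$.
We have
$$
L_K(\iota X+K^{-1}X_1)=K\iota\cH_0X+\cH X_1 .
$$
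Now $\cH X_1$ is a sum of $O(r^2)$ terms $X'$, each fixed by the one-site projections
outside a set of at most four sites. The compression of $X'-\Pi X'$ to the states with
no double occupancy in this set vanishes. Thus
$|\om^K_s(X'-\Pi X')|\le C\|X\|\om^K_s(D_0)^{1/2}$. By \eqref{eq:D}, it remains to show
that $\pi\cH X_1=\cK X$.

Let $V_x$ be the part of $H$ which turns two neighboring singly occupied sites into a
doubly occupied site $x$ and a hole. From
$[d_x,H]=-J\sum_{y=x\pm1}(\psi_{y\downarrow}\psi_{x\uparrow}-\psi_{y\uparrow}\psi_{x\downarrow})$
we get $V_x=-\sqrt2J\,d_x^*B_x$ on \eqref{eq:OS}. Since $\pi X_1=0$, we have
$\pi\cH X_1=i\sum_x\pi(V_x^*X_1-X_1V_x)$. On matrix elements with one doubly occupied
site on the left and none on the right, $\cD$ acts as $-\bar\la$. Therefore
\begin{equation}\label{eq:VV}
i\pi(V_x^*X_1)=\bar\la^{-1}\pi\big(V_x^*[\iota X,V_x]\big)=\la B_x^*[X,B_x].
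\end{equation}
In the same way $-i\pi(X_1V_x)=\bar\la[B_x^*,X]B_x$, and the sum is $\cK_xX$.
\end{proof}

\subsection{Equations for the limit points}\label{sec:2.2}

From now on $K\to\infty$ along a subsequence such that, for each local $X$, the function
$t\mapsto\hat\om^K_t(X)$ converges weakly-$*$ in $L^\infty$ to $t\mapsto\om_t(X)$. For
a.e.\ $t$, $\om_t$ is a translation-invariant state. It is also $\alpha$-invariant, as one
sees by dividing the estimate of Lemma \ref{lem:zeno} by $K$. Set
$$
Q_m(x)=a_x^*a_{x+m},\qquad G_m(x)=(-1)^xa_xa_{x+m},\qquad Q_m=Q_m(0).
$$
For both $Z=Q$ and $Z=G$ we have
\begin{equation}\label{eq:transport}
\cH_0Z_m(x)=iJ\big[Z_{m+1}(x)-Z_{m+1}(x-1)+Z_{m-1}(x)-Z_{m-1}(x+1)\big].
\end{equation}
Hence $\hat\om^K_t(Q_m)$ converges locally uniformly to a Lipschitz function
$\bar c_m(t)$, and
\begin{equation}\label{eq:cbar}
\bar c_m'(t)=\om_t(\cK Q_m).
\end{equation}
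A bar on $c,n,\rho,\nu,\mu,p,q$ will always refer to the limit point, and not to complex
conjugation.

The spin observables are not local, but they have a uniform tail bound. In any
translation-invariant state,
\begin{equation}\label{eq:tail}
\text{Prob}\big(0\text{ is singly occupied, and }[0,r]\text{ has fewer than $m$ such sites}\big)
\le m/r,
\end{equation}
because at most $m$ sites of $[0,r]$ can have the translated property. The same holds
for $[-r,0]$. It follows that
$$
\cJ_\om(O)=\lim_{r\to\infty}\om\big(\cK_0\Sigma_{[-r,r]}(O)\big)
$$
exists, uniformly over translation-invariant $\om$.

\begin{lem}\label{lem:spinflux}
The functionals \eqref{eq:nu} of $\hat\om^K_t$ converge locally uniformly in $t$ to
Lipschitz functions $\bar\nu_t(O)$. For a.e.\ $t$, $\bar\nu_t$ is the functional of
$\om_t$, and $\bar\nu_t'(O)=\cJ_{\om_t}(O)$.
\end{lem}

\begin{proof}
Let $O=O^*$ and write $\nu^K_t$ for the functional of $\hat\om_t^K$. The operator
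$\iota\Sigma_I(O)$ acts on the word formed by the singly occupied sites. It is
annihilated by $\cD$. It commutes with $H-\sum_x(V_x+V_x^*)$, apart from bounded terms at
the ends of $I$. Put $F_r=[V_0,\iota\Sigma_{[-r,r]}(O)]$. Then $F_r=D_0F_r$ and
$\sup_r\|F_r\|<\infty$. Letting $|I|\to\infty$ and using \eqref{eq:tail} with Schwarz's
inequality, we get
$$
\nu^K_t(O)-\nu^K_0(O)=2K\re\int_0^ti\om^K_s(F_r)\,ds
+O\Big(r^{-1/2}K\int_0^t\om^K_s(D_0)^{1/2}ds\Big).
$$
The error is $O(r^{-1/2})$ uniformly in $K$, by \eqref{eq:D}. Since
$\cD F_r=-\bar\la F_r$, we have
$K\int\om^K_s(F_r)ds=\bar\la^{-1}\int\om^K_s(\cH F_r)ds+O(K^{-1})$. As $K\to\infty$ we may
replace $\cH F_r$ by $\pi\cH F_r=i\pi(V_0^*F_r)$. We conclude by \eqref{eq:VV}, letting
$r\to\infty$.
\end{proof}

\section{Local equilibria}\label{sec:3}

In this section $\om$ is an extremal element of the set of states on $\cA$ invariant
under $\tau$ and $\alpha$. Since $\cA$ is asymptotically abelian, its GNS vector $\Omega$
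is the only invariant vector up to scalars, see \cite[Section 4.3]{BR}.

\subsection{The charge}

\begin{prop}\label{prop:wick}
The restriction of $\om$ to $\cC$ extends to an even quasi-free state of the CAR algebra
of the $a_x$, in which $g_m=\om(G_m(x))$ does not depend on $x$.
\end{prop}

\begin{proof}
Let $\tilde a_x=i^xa_x$, and let $\tilde\tau$ be the shift of the $\tilde a_x$, which
agrees with $\tau$ on $\cC$. The even $(\tilde\tau,\alpha)$-invariant extensions of
$\om|_\cC$ form a nonempty closed face of the set of even invariant states. Take an
extreme point of this face, and denote it again by $\om$. It is ergodic on the even
subalgebra. As $G_m(x)=i^{-m}\tilde a_x\tilde a_{x+m}$, only Wick's rule has to be proved.

We isolate the one-particle spectrum, as in Haag-Ruelle scattering theory. We have
$\cH_0\tilde a_x=J(\tilde a_{x+1}-\tilde a_{x-1})$, and $\tilde a_x^*$ obeys the same
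equation. Call a finite linear combination of these operators a field. For a field
$\phi$, the joint spectrum of $\phi\Omega$ lies on the curve
$\mathsf C=\{(k,2J\sin k)\}$. Each nontrivial translate of $\mathsf C$ meets $\mathsf C$
in finitely many points. Thus, if $\varsigma$ is an absolutely continuous measure on
$\mathsf C$ and $\varsigma'$ is a finite complex measure with no atom at the origin, then
$\varsigma*\varsigma'$ gives no mass to $\mathsf C$.

Let $\phi_1,\dots,\phi_{2l}$ be fields and $F=\phi_2\cdots\phi_{2l}$. Let $F_i$ be
$(-1)^i$ times this product with $\phi_i$ omitted, and put
$F'=F-\sum_{i\ge2}\om(F_i)\phi_i$. Wick's rule says that $\om(\phi_1F')=0$. So it suffices
to show that $F'\Omega$ has no spectral mass on $\mathsf C$.

The function $\om(\{F'^*,\tilde\tau_x\alpha_sF'\})$ is the Fourier transform of a positive
measure which dominates the spectral measure of $F'\Omega$. Move the evolved fields to the
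right by the CAR. The terms with exactly one contraction add up to
$$
\sum_{i,j}\{\phi_i^*,\tilde\tau_x\alpha_s\phi_j\}\;
\om\big((F_i-\om(F_i))^*\,\tilde\tau_x\alpha_s(F_j-\om(F_j))\big).
$$
Each other term is a product of at least two scalar anticommutators and a function
$\om(X\tilde\tau_x\alpha_sX')$. Every term is therefore the Fourier transform of some
$\varsigma*\varsigma'$ as above. Indeed, $\varsigma'$ has no atom at the origin by
ergodicity in the first case, and it has an atomless convolution factor in the second.
\end{proof}

By the CAR, $\sum_m|c_m|^2\le1$ and $\sum_m|g_m|^2\le1$. Hence the extension is mixing,
and block averages of $Q_m(x)$, $G_m(x)$ and their adjoints converge strongly to their
means. We call $\om$ paired if $g\ne0$.

\subsection{Independence of spin and charge}

Suppose $\rho>0$. Then there are infinitely many particles on each half-line, and we can
define $O[x]$ as the strong limit of $O$ acting on the first spins in $[x,x+r]$, as
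$r\to\infty$. It commutes with the elements of $\cC$ supported in $[x,\infty)$. If
$X\in\cC$ moves $k$ particles from $[x,\infty)$ to the left of $x$, then
\begin{equation}\label{eq:move}
O[x]\,X=X\,(S^kO)[x].
\end{equation}
By the mean ergodic theorem, $L^{-1}\Sigma_{[x,x+L]}(O)\Omega$ converges to a
translation-invariant vector. This vector is $\alpha$-invariant, because
$\cH_0\Sigma_I(O)$ is bounded uniformly in $I$. So it equals $\nu(O)\Omega$. Applying this
also to $O=1$ and taking $L\approx\ell/\rho$, we obtain
\begin{equation}\label{eq:spinerg}
\frac1\ell\sum_{j=0}^{\ell-1}(S^jO)[x]\,\Omega\longrightarrow\mu(O)\Omega .
\end{equation}

\begin{prop}\label{prop:fact}
If $\om$ is not paired, then $\om=\gamma_n\boxtimes\mu$.
\end{prop}

\begin{proof}
The cases $n=0$, where $\mu$ is arbitrary, and $n=1$ are trivial. Fix $A\in\cC$ supported
in $[0,r]$ and put $F(O)=\om(A\,O[0])$. By \eqref{eq:spinerg}, it suffices to show that
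$F(O)=F(SO)$.

{\it Case 1: $n$ is the indicator of a nontrivial set.} Regard $n$ as an operator on
$\ell^2(\Z)$, and let $\mathsf P$ be the projection onto $[0,\infty)$. A Toeplitz operator
with a real symbol has as its spectrum the interval between the essential bounds of the
symbol \cite{HW}. So $\mathsf Pn\mathsf P$ has spectrum $[0,1]$, and
$\mathsf Pn(1-\mathsf P)n\mathsf P=\mathsf Pn\mathsf P-(\mathsf Pn\mathsf P)^2$ is not
compact. Hence there are weakly null, finitely supported unit vectors $f_i$ to the left
of $0$ and $h_i$ in $[0,\infty)$ such that $X_i=a^*(f_i)a(h_i)$ satisfies
$\om(X_i)\to z\ne0$. By Wick's rule, $X_i\Omega\to z\Omega$ and
$X_i^*\Omega\to\bar z\Omega$ weakly. Also $\|[A,X_i]\|\to0$. Now \eqref{eq:move} gives
$zF(O)=zF(SO)$.

{\it Case 2: the set $\{0<n<1\}$ has positive measure.} The second quantizations
$\mathsf F(w)$ of the unitaries $w$ on $\ell^2([0,r])$ span the possible $A$, since the
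exterior powers are inequivalent irreducible representations. So let $A=\mathsf F(w)$. On
$I=[1,L]$, define
$$
X_\varphi=\sum_{\sqrt L\le x\le L-\sqrt L}e^{i\varphi N_x}\tau_xA=\sum_je^{i\varphi j}A_j .
$$
Let $\alpha^I$ be the hopping dynamics on $I$. It does not act on the word, and far from
the ends of $I$ it preserves $\om$ asymptotically. Hence, for fixed $s$,
$L^{-1}\sum_j\om(\alpha^I_s(A_j)\otimes S^jO)\to F(O)$. Denote by $\langle\cdot\rangle$ the
average of $\alpha^I_s$ over $0\le s\le s_0$. Summation by parts in $j$ and the
inequalities of Schwarz and Bessel give
\begin{equation}\label{eq:FSF}
|F(O)-F(SO)|^2\le\|O\|^2\limsup_{L\to\infty}\frac1L\int_{-\pi}^{\pi}|1-e^{i\varphi}|^2\,
\gamma_n\big(\langle X_\varphi\rangle^*\langle X_\varphi\rangle\big)\frac{d\varphi}{2\pi}.
\end{equation}

If $u$ is unitary and $u-1$ has finite rank, then $\gamma_n(\mathsf F(u))=\det M$ with
$M=1+\sqrt n(u-1)\sqrt n$. One checks that $M^*M=1-E^*E$, where
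$E=\sqrt{1-n}\,(u-1)\sqrt n$. Thus $|\gamma_n(\mathsf F(u))|^2\le\exp(-\|E\|_{\rm HS}^2)$.
Now $\alpha^I_s(X_\varphi)^*\alpha^I_{s'}(X_\varphi)$ is a sum over $x,y$ of operators
$\mathsf F(u)$. Up to an operator of rank at most $2r+2$ and norm at most $2$,
$$
u-1=e^{-i\varphi\mathsf P}e^{i\varphi\mathsf P'}-1
=(e^{i\varphi}-1)e^{-i\varphi\mathsf P}(\mathsf P'-\mathsf P).
$$
Here $\mathsf P$ is the one-particle projection on being to the left of $x$ at time $s$,
and $\mathsf P'$ is that for $y$ and $s'$. We claim that, for $L\ge L(s_0)$,
\begin{equation}\label{eq:HS}
\|E\|^2_{\rm HS}\ge c\,|1-e^{i\varphi}|^2\big(|x-y|+|s-s'|\big)-C,
\end{equation}
with $c,C>0$ independent of $s_0$.

Choose two subsets of $\{0<n<1\}$ of positive measure on which the group velocity is
within $\e$ of $v_1$ and of $v_2$, respectively, where $|v_1-v_2|\ge20\e$. Let $f$ have the
indicator of the $i$th set as its Fourier transform. Let $f_z$ be the packet which, at
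time $s'$, is the translate of $f$ by $z$. Up to an arbitrarily small fraction of its norm,
$\sqrt nf_z$ lies within $C$ of $z$ at time $s'$, and within $2\e|s-s'|+C$ of
$z+v_i(s-s')$ at time $s$. For one of the two choices of $i$, at least
$c(|x-y|+|s-s'|)-C$ values of $z$ put these two regions on different sides of the cuts at
$y$ and $x$. For such $z$, $\sqrt nf_z$ is an approximate eigenvector of $\mathsf P$ and
$\mathsf P'$ with different eigenvalues, so that $\|Ef_z\|\ge c|1-e^{i\varphi}|$. The $f_z$
form a Bessel family, and \eqref{eq:HS} follows.

After summation over $y$, the right side of \eqref{eq:FSF} is bounded by a constant times
the average of $\exp(-c|1-e^{i\varphi}|^2|s-s'|)$ over $\varphi,s,s'$. This tends to $0$ as
$s_0\to\infty$.
\end{proof}

For paired states we need less. In the GNS representation,
$W_0(O)=\sum_{j=0,1}b_0^*1_{\{a_{-1}^*a_{-1}=j\}}b_0\,(S^jO)[-1]$. Let $G^-$ and $G^+$ be the
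averages of $G_m(x)$ over $\ell$ consecutive values of $x$, supported just to the left of
$-1$ and just to the right of $1$. As $\ell\to\infty$,
\begin{equation}\label{eq:ODLRO}
G^{-*}G^+\Omega\to|g_m|^2\Omega,\qquad G^{+*}G^-\Omega\to|g_m|^2\Omega .
\end{equation}

\begin{lem}\label{lem:paired}
If $\om$ is paired and $\om(W_0(Y))=0$, then $\mu(Y\,S^kY)=0$ for every odd $k\ge5$.
\end{lem}

\begin{proof}
By \eqref{eq:move} and \eqref{eq:ODLRO}, $\om(W_0(O))=\om(W_0(S^2O))$. So
$\om(W_0(S^jY))=0$ for even $j\ge0$. For every $j\ge0$, one of $j$ and $j+k$ is even, and
positivity gives $\om(W_0(S^j(YS^kY)))=0$. Averaging over $j$ with \eqref{eq:spinerg}, we get
$\om(b_0^*b_0)\mu(YS^kY)=0$. By Wick's rule, $\om(b_0^*b_0)\ge R(n)>0$.
\end{proof}

\subsection{Calculation of the loss terms}

We write $\lm=1+|m|$.

\begin{lem}\label{lem:loss}
If $\om$ is not paired, then $\om(\cK Q_m)=\Phi_m(c,p,q)$ and
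$\cJ_\om(O)=R(n)\mu(\cG O)$. In all cases, $\sum_m\lm^{-9/4}|\om(\cK Q_m)|^2\le C$.
\end{lem}

\begin{proof}
Let $m\ge0$ and $\om=\gamma_n\boxtimes\mu$. The spin factor of $B_x^*Q_mB_x$ has mean $q$ if
$0<x<m$, because $Q_m$ then raises $N_x$ by one. All other nonzero terms of $\cK Q_m$ have
a spin factor with mean $p$. Therefore
$$
\om(\cK Q_m)=p\sum_x\gamma_n\big(\la b_x^*[Q_m,b_x]+\bar\la[b_x^*,Q_m]b_x\big)
-(p-q)\sum_{0<x<m}\gamma_n(b_x^*Q_mb_x).
$$
Wick's rule gives $\gamma_n(b_x^*Q_mb_x)=\Delta_{x,m}$ and $\gamma_n(b_0^*b_0)=R(n)$. In the
first sum, fix $x=0$ and sum over the translates of $Q_m$ instead. Each commutator then
multiplies the integrand of $R(n)$ by $-(e^{ikm}+e^{ik'm})$. This gives $\Phi_m$.

In $\cJ_\om(O)$ the charge factor is $R(n)$. The translates of $O$ which neither overlap
nor straddle the deleted pair cancel, and the remaining ones give $\mu(\cG O)$.

For the last claim, \eqref{eq:string} gives
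$\om(\cK Q_m)=-\sum_{1<x<m-1}\om(a_0^*W_x(\Gamma_1)a_m)+O(1)$. For each $x$ we have
$\sum_m|\om(a_0^*W_x(\Gamma_1)a_m)|^2\le C$, because $\|\sum_mf_ma_m\|=\|f\|_2$. Hence
$\sum_{M\le m<2M}|\om(\cK Q_m)|^2\le CM^2$, and we sum over dyadic $M$.
\end{proof}

\section{Two-blocks estimate and control of the pairing}\label{sec:4}

We return to the limit point $\om_t$. Let $\PP_t$ be its decomposition into extremal
invariant states $\om'$, and let $\E_t$ be the corresponding expectation. The symbols
$c,g,\rho,\mu,p,q,R$ now refer to $\om'$.

For $Z=Q$ or $Z=G$, define a positive matrix-valued measure on $(-\pi,\pi]$ by
\begin{equation}\label{eq:spec}
\hat\om^K_t\big(Z_m(0)^*Z_{m'}(x)\big)=\int e^{i\vt(x+(m'-m)/2)}\,\sS^{K,t}_{mm'}(d\vt),
\end{equation}
and put $\sS^K=\int_0^T\sS^{K,t}dt$. The measure $\sS^K_{mm}$ converges weakly. The mass
$\kappa_m$ of its limit at $\vt=0$ is $\int_0^T\E_t|c_m|^2dt$ for $Q$, and
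$\int_0^T\E_t|g_m|^2dt$ for $G$. In both cases $\sum_m\kappa_m\le T$. By
\eqref{eq:transport}, $K\cH_0$ acts on the Fourier transform of $Z$ as $\xi\nabla$, and on
$\sS$ as $\xi[\nabla,\cdot\,]$, where
$$
\xi=-2JK\sin(\vt/2),\qquad(\nabla f)_m=f_{m+1}-f_{m-1}.
$$
Fix a smooth even function $\chi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,1]$
and to $0$ on $[2,\infty)$. The next lemma is a form of velocity averaging \cite{GLPS}.

\begin{lem}\label{lem:two}
Let $\ell_K=K$ for $Z=Q$, and $\ell_K=\sqrt K$ for $Z=G$. Then, for each $m$,
$$
\lim_{\e\downarrow0}\limsup_{K\to\infty}\sS^K_{mm}\big\{(\e\ell_K)^{-1}\le|\vt|\le\e\big\}=0 .
$$
\end{lem}

\begin{proof}
Otherwise the mass stays bounded away from $0$ along a subsequence, with $\e=\e_K\to0$. Put
$\chi_K(\vt)=\chi(\vt/\e_K)-\chi(2\e_K\ell_K\vt)\ge0$. Along a further subsequence,
$\int\chi_K\,d\sS^K$ converges entrywise to a matrix $F\ne0$, with $F\ge0$ and
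$F_{mm}\le\kappa_m$. So $F$ is of trace class.

The function $\chi_K/\xi$ is odd. By a dyadic decomposition, its Fourier transform is
bounded by $CK^{-1}(1+|x|/(\e_K\ell_K))^{-4}$. Apply Lemma \ref{lem:zeno} to
$Z_m(0)^*Z_{m'}(x)$ and sum over $x$ against this transform. The term with $K\cH_0$
converges to $[\nabla,F]_{mm'}$. For given $x$, the other terms are $O(1)$ if $Z=Q$. They
are $O(1+|x|+x^2/K)$ if $Z=G$, since the observable then acts on the whole interval between
$0$ and $x$. In both cases their total is $O(\e_K)$. Thus the compact operator $F$ commutes
with $\nabla$. Since $\nabla$ has no eigenvalues, $F=0$, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:pair}
For a.e.\ $t$, $\PP_t$-almost every paired $\om'$ satisfies $\mu(YS^kY)=0$ for all odd
$k\ge5$.
\end{prop}

\begin{proof}
Take $Z=G$, $r=\lfloor\e\sqrt K\rfloor$ and $\mathbf G=r^{-1}\sum_{y=0}^{r-1}G_m(y)$. Along a
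further subsequence, for countably many $\e\downarrow0$, define
$$
\delta_m(\e)=-\lim_{K\to\infty}\frac1r\int_0^T\hat\om^K_t\big(\cK(\mathbf G^*\mathbf G)\big)dt .
$$
By Lemma \ref{lem:zeno}, $\delta_m(\e)$ is the limit of
$\int r^{-1}\xi\,|r^{-1}\sum_{y<r}e^{i\vt y}|^2\,[\nabla,\sS^K]_{mm}(d\vt)$. The weight here is
at most $C\e^{-2}$ in modulus, and it tends to $0$ uniformly away from $\vt=0$. The sum over
$m$ telescopes, so
\begin{equation}\label{eq:trace}
\Big|\sum_{|m|\le M}\delta_m(\e)\Big|\le C\e^{-2}\sum_{|m|\in\{M,M+1\}}\kappa_m
\longrightarrow0\qquad(M\to\infty).
\end{equation}

Let $\mathbf G_{<x}$ and $\mathbf G_{>x}$ collect the terms of $\mathbf G$ supported to the
left of $x-1$ and to the right of $x+1$. By \eqref{eq:string},
$$
-\cK(\mathbf G^*\mathbf G)=\sum_{0<x<r}\big(\mathbf G_{<x}^*W_x(\Gamma_2)\mathbf G_{>x}
+\text{adjoint}\big)+O_m(1).
$$
Schwarz's inequality gives $|\delta_m(\e)|\le C\kappa_m$, with $C$ independent of $m$ and
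$\e$.

Let $x\approx\theta r$ with $0<\theta<1$. We may replace $\mathbf G_{<x}$ by $\theta$ times
the average of $G_m$ over the $\ell$ nearest positions to the left of $x$. The error tends
to $0$ in the time-integrated $L^2$ norm if $K\to\infty$, $\e\to0$ and $\ell\to\infty$ in this
order. Indeed, the Fourier multipliers of the two averages differ by $O(\sqrt\e)$ for
$|\vt|\le(\e K)^{-1/2}$. The region $(\e K)^{-1/2}\le|\vt|\le\sqrt\e$ is negligible by Lemma
\ref{lem:two}. In the remaining region the long multiplier vanishes as $K\to\infty$, and the
contribution of the short one vanishes as $\ell\to\infty$ by dominated convergence. We treat
$\mathbf G_{>x}$ in the same way. Since $G^+$ commutes with $W_0(\Gamma_2)$,
\eqref{eq:ODLRO} gives
$$
\lim_{\e\downarrow0}\delta_m(\e)=\frac16\int_0^T\E_t\big[|g_m|^2\,\om'(W_0(Y))\big]dt\ \ge0 .
$$
By \eqref{eq:trace} and dominated convergence, the sum of these limits over $m$ is $0$. We
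conclude by Lemma \ref{lem:paired}.
\end{proof}

\section{Estimates on the limit equations}\label{sec:5}

\subsection{Strict damping}

\begin{lem}\label{lem:strict}
Let $\mu$ be shift-invariant and $S^2$-ergodic, with $p>0$. Then $\mu(Y)>0$ and $\re q<p$.
\end{lem}

\begin{proof}
If $\re q=p$, then $s_1=s_2=s_3$ on the support of $\mu$, and $\mu(Y)=0$. So it suffices to
rule out $\mu(Y)=0$. Suppose that it holds. Then $s_j\Psi=s_{j+2}\Psi$ for all $j$ and every
$\Psi$ in the support of $\mu$ on a long block. Since $s_2s_1=s_1s_4$, we get
$s_2s_{2k+1}\Psi=s_1s_{2k+2}\Psi$. Hence, for $k\ge2$,
$$
\mu\big(s_2^*s_1\cdot S^{2k}(s_1^*s_2)\big)=\mu(P_1P_{2k+2}).
$$
Averaging over $k$ gives $|q|=p$. This is the case of equality in Schwarz's inequality, so
$s_{j+1}\Psi=\epsilon s_j\Psi$ with a constant $\epsilon$, and $\epsilon^2=1$.

Let $\epsilon=-1$. The map $s_1+s_2$ is the contraction of the spins $1$ and $3$ with the
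singlet. So $\Psi$ is symmetric in the odd spins, and
$\mu(\vec\sigma_1\cdot\vec\sigma_{2k+1})=1$ for $k\ge1$. By ergodicity
$|\mu(\vec\sigma_1)|=1$. All spins are then in the same pure state, which contradicts $p>0$.

Let $\epsilon=1$. The number $\mu(P_{j_1}\cdots P_{j_r})$ is the same for all choices of
distinct odd $j_i$, because any one pair can be deleted first and then moved. By ergodicity
it equals $p^r$. Regard $\Psi$ as a linear functional on words in two noncommuting letters
$\mathsf x=\uparrow$, $\mathsf y=\downarrow$, and put $\mathsf z=\mathsf{xy}-\mathsf{yx}$. The
relations $s_j\Psi=s_{j+1}\Psi$ say that $\Psi$ factors through the quotient in which
$\mathsf z$ is central. In this quotient
$\operatorname{ad}_{\mathsf x}^r(\mathsf y^r)=r!\,\mathsf z^r$, and the left side is a signed
sum of $2^r$ words. Hence $\|s_1^r\Psi\|\le2^r\|\Psi\|/r!$. So $p^r\le4^r/(r!)^2$ for all $r$,
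which again contradicts $p>0$.
\end{proof}

\subsection{Uniqueness}

We use the standard iteration for hierarchies, cf.\ \cite{La}.

\begin{lem}\label{lem:hier}
Let $0\le e_m\le4$ and $f\ge0$ satisfy $e_m(t)\le C_0m\int_{t_0}^t(e_{m+2}+f)\,ds$ for all
$m\ge1$ and $t\in[t_0,t_0+h]$. If $8C_0h\le1$, then $e_m(t)\le C_m\int_{t_0}^tf\,ds$ there.
\end{lem}

\begin{proof}
Iterate the inequality and use $m(m+2)\cdots(m+2k-2)\le2^{m}4^k\,k!$.
\end{proof}

\begin{lem}\label{lem:unique}
A solution of \eqref{eq:limit} is determined by its initial value. If $p>0$ initially, then
$p>0$ at all times.
\end{lem}

\begin{proof}
In the time $\theta=\int_0^tR/\rho\,ds$, the functional $\nu=\rho\mu$ solves the linear
equation
\begin{equation}\label{eq:lin}
\partial_\theta\nu=\nu\circ\cG .
\end{equation}
For $O$ on $m$ spins, $\cG O$ is a sum of $O(m)$ terms of norm at most $C\|O\|$, each on
$m+2$ consecutive spins. By Lemma \ref{lem:hier} with $f=0$, solutions of \eqref{eq:lin} are
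unique both forward and backward. If $p=0$ at some time, then $\nu\circ\cG=0$ at that time,
so $\nu$ is constant. This proves the second claim.

For two solutions with the same initial value, $p$ and $q$ are the same locally Lipschitz
functions of the respective times $\theta$ and $\tilde\theta$. Expanding the determinant,
we find for $m\ge0$
\begin{equation}\label{eq:Phi}
\Phi_m=-mR\,(p-q)\,c_m+\Phi^\circ_m .
\end{equation}
Here $\Phi^\circ_m$ is a linear combination of $c_{m+i}$, $|i|\le2$, and of
$\sum_{0<x<m}c_{x+i}c_{m-x+j}$, $|i|,|j|\le1$. The coefficients belong to a fixed finite set
of polynomials in $p,q,c_{-2},\dots,c_2$. Since $\re R(p-q)\ge0$ and $|c_m|\le1$, Gronwall's
inequality applies to $|\theta-\tilde\theta|+\sum_{m\ge0}2^{-m}|c_m-\tilde c_m|$.
\end{proof}

\subsection{A smoothing estimate}

Let $A(t)$ be continuous on $[0,T]$ with $\re A\ge a>0$. Let $\mathsf A$ be the diagonal
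matrix with entries $\mathsf A_m=mA$ and $\mathsf A_{-m}=m\overline A$ for $m\ge0$. Set
$$
|x|_1^2=\sum_m\lm^{-5/4}|x_m|^2,\qquad|w|_2^2=\sum_m\lm^{-9/4}|w_m|^2 .
$$

\begin{prop}\label{prop:smooth}
For each $\e>0$ there is $\Lambda\ge1$ with the following property. For every $\xi\in\R$,
every solution of
\begin{equation}\label{eq:x}
x'=(\xi\nabla-\mathsf A-\Lambda)x+w,\qquad x(0)=0,
\end{equation}
with finite support in $m$ satisfies $\int_0^T|x|_1^2dt\le\e\int_0^T|w|_2^2dt$.
\end{prop}

\begin{proof}
After time reversal the adjoint equation has the same form. So let $f$ solve \eqref{eq:x}
with a finitely supported source $h$. It decays rapidly in $m$, by the Dyson series in
$\xi\nabla$. Put
$$
N^2=\int\sum_m\lm^{5/4}|h_m|^2dt,\qquad\cE=\int\sum_m\lm|f_m|^2dt .
$$
By duality we must show that $\int\sum_m\lm^{9/4}|f_m|^2dt\le\e N^2$. Let $\Lambda\ge2a$. The
constants below do not depend on $\xi$ and $\Lambda$.

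The energy identity gives $a\cE\le\int\sum_m|h_mf_m|dt$ and $\cE\le CN^2/\Lambda$. Next take
the weight $\varpi_m=\max(\lm,|\xi|^{1/2})^{5/4}-|\xi|^{5/8}$. It satisfies
$|\xi||\varpi_{m+1}-\varpi_m|\le C|\xi|^{5/8}\lm$, and the weighted energy identity gives
$$
\int\sum_m\lm^{9/4}|f_m|^2dt\le C\big(N^2/\Lambda+|\xi|^{5/8}\cE\big).
$$
Since $\frac58<\frac23$, it suffices to prove
\begin{equation}\label{eq:E}
\cE\le CN^2|\xi|^{-2/3}\log|\xi|\qquad\text{for }|\xi|\ge8 .
\end{equation}

Put $\beta=|\xi|^{1/3}$, and let $\mathsf g_z(m)$ be the kernel of $(z-\xi\nabla)^{-1}$ for
$\re z\ge\beta$. Write $z=i\xi(\zeta+\zeta^{-1})$ with $\zeta=\varrho e^{i\phi}$, $\varrho<1$.
Then $|\mathsf g_z(m)|=\varrho^{|m|}|z^2+4\xi^2|^{-1/2}$. We have
$|z^2+4\xi^2|\ge2|\xi|\beta$ and $|z^2+4\xi^2|\ge4\xi^2\sin^2\phi$, and also
$\re z=|\xi\sin\phi|(\varrho^{-1}-\varrho)$. It follows that
$$
\sup_m|\mathsf g_z(m)|^2\le(|\xi|\beta)^{-1},\qquad\sum_m|m||\mathsf g_z(m)|^2\le\beta^{-2}.
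$$
For $|l|\le\beta$, splitting the sum at $|m|=2\beta$, we deduce
$$
\sum_m\frac{(\beta+|m|)^2}{\lm}|\mathsf g_z(l-m)|^2\le C|\xi|^{-2/3}\log|\xi| .
$$
Write the equation as $(\partial_t+\Lambda+\beta-\xi\nabla)f=h+(\beta-\mathsf A)f$, and extend
the right side by zero outside $[0,T]$. Plancherel's theorem in $t$ and
$\sum_m\|h_m\|_{L^2}\le CN$ give
$$
\max_{|l|\le\beta}\|f_l\|_{L^2(0,T)}
\le C|\xi|^{-2/3}N+C\big(|\xi|^{-2/3}\log|\xi|\big)^{1/2}\cE^{1/2}.
$$
Finally, $a\cE\le CN\max_{|l|\le\beta}\|f_l\|_{L^2}+\beta^{-9/8}N\cE^{1/2}$, and \eqref{eq:E}
follows.
\end{proof}

\begin{cor}\label{cor:ric}
Let $\e,\Lambda$ be as above, let $\Xi>0$, and let $M$ be large. Restrict all vectors and
matrices to $|m|\le M$. There are Hermitian matrices $\Theta(t,\xi)$, $|\xi|<3\Xi$, which
are $C^1$ in $t$ and smooth in $\xi$, such that $\Theta(T,\xi)=0$ and, for all $x,w$,
\begin{equation}\label{eq:diss}
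\langle x,\partial_t\Theta\,x\rangle
+2\re\big\langle x,\Theta\big((\xi\nabla-\mathsf A-\Lambda)x+w\big)\big\rangle
+|x|_1^2\le4\e|w|_2^2 .
\end{equation}
\end{cor}

\begin{proof}
A solution of the truncated system, extended by zero, solves \eqref{eq:x} with an extra
source $\tilde w$ at $m=\pm(M+1)$, and $|\tilde w|_2^2\le\xi^2M^{-1}|x|_1^2$. So for large $M$
the truncated system satisfies $\int|x|_1^2\le2\e\int|w|_2^2$.

Let $\mathsf M=\xi\nabla-\mathsf A-\Lambda$, and let $\mathsf W_1,\mathsf W_2$ be the matrices
of the two norms. The bounded real lemma on a finite horizon \cite[Section 3.7]{GL} states
that, if the squared $L^2$ norm of the map $w\mapsto x$ is less than $4\e$, then the Riccati
equation
$$
-\partial_t\Theta=\mathsf M^*\Theta+\Theta\mathsf M+\mathsf W_1
+(4\e)^{-1}\Theta\mathsf W_2^{-1}\Theta,\qquad\Theta(T)=0,
$$
has a solution on $[0,T]$. The solution is smooth in $\xi$, and \eqref{eq:diss} follows by
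completing the square.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:6}

Let $\bar n_t$, $\bar\rho_t$, $\bar\mu_t$, $\bar p$, $\bar q$ be associated with $\bar c(t)$
and $\bar\nu_t$ of Section \ref{sec:2.2}. Since $\bar\rho'=-2\om_t(B_0^*B_0)\ge-4\bar\rho$, the
density $\bar\rho$ is bounded below on $[0,T]$. For a self-adjoint spin observable $O$, put
$$
O_\ell=\frac1\ell\sum_{j=0}^{\ell-1}S^{2j}O,\qquad
v_t(O)=\lim_{\ell\to\infty}\bar\nu_t\big((O_\ell-\bar\mu_t(O))^2\big).
$$
Let $e_m(t)$ be the supremum of $v_t(O)$ over such $O$ on $m$ consecutive spins with
$\|O\|\le1$. Set
$$
V(t)=\E_t|c-\bar c(t)|_1^2,\qquad u(t)=\PP_t(\om'\text{ is paired}).
$$
The main step is the following.

\begin{theorem}\label{thm:zero}
$V(t)=u(t)=0$ for a.e.\ $t$, and $e_m(t)=0$ for all $m$ and $t$.
\end{theorem}

\subsection{Fluctuations of the spin}

\begin{lem}\label{lem:var}
Each $e_m$ is continuous, $e_m(0)=0$, and for $t'\le t\le T$,
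$$
e_m(t)\le e_m(t')+Cm\int_{t'}^t(e_{m+2}+V+u)\,ds .
$$
\end{lem}

\begin{proof}
We have $e_m(0)=0$ by (A2). Let $\tilde O=O-\bar\mu_t(O)$ and $X=\tilde O_\ell$ with
$\ell\ge m$. Since $\bar\nu_t(X)=0$, Lemma \ref{lem:spinflux} gives
$\frac d{dt}\bar\nu_t(X^2)=\E_t\cJ_{\om'}(X^2)$. Deleting a pair shifts the later labels by
two, so $\|Xs_j-s_jX\|\le Cm/\ell$. A deletion therefore changes $O(\ell)$ translates of $X^2$
by $O(m/\ell)$ each, and it removes two translates. Hence $|\cJ_{\om'}(X^2)|\le Cm$ for every
$\om'$. This proves the continuity, and it bounds the contribution of the paired states by
$Cmu$.

For the other states, $\cJ_{\om'}(X^2)=R\mu(\cG X^2)$. Decompose each $\mu$ into
$S^2$-ergodic components $\mu'$, and include this decomposition in $\E_t$. Put
$\delta=\mu'(\tilde O)$, so that $\E_t[\rho\delta]=0$ and $\E_t[\rho\delta^2]=v_t(O)$. The maps
$\cG_jX=s_j^*Xs_j-\la P_jX-\bar\la XP_j$ satisfy
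$$
\cG_j(X^2)=X\,\cG_jX+(\cG_jX)\,X+(Xs_j-s_jX)^*(Xs_j-s_jX).
$$
The sum of the last terms over $j$ is $O(m^2/\ell)$, the sum $\sum_j\cG_jX$ is bounded, and
$X\to\delta$ in $L^2(\mu')$. Moreover $\mu'(\cG X)=\mu'(\cG\tilde O)$, because enlarging the
block used to define $\cG O$ changes it only by terms of the form $O'-S^2O'$. Including the
terms $j=0,1$ of $\cG$, we find
$$
\lim_{\ell\to\infty}\mu'(\cG X^2)=2\delta\,\mu'(\cG\tilde O)+\mu'(P_0+P_1)\,\delta^2 .
$$
As $R\le C\rho$, the second term contributes at most $Ce_m$. Let $r=R(\bar n)/\bar\rho$. In
the first term we restore the paired states, at a cost $Cmu$, and subtract
$2r\bar\mu(\cG\tilde O)\E_t[\rho\delta]=0$. Distinguishing whether $\rho\ge\bar\rho/2$, one
sees that $|R-\rho r|\le C\rho|c-\bar c|_1$. Also
$\E_t[\rho|(\mu'-\bar\mu)(\cG\tilde O)|^2]\le Cm^2e_{m+2}$. Schwarz's inequality completes the
proof.
\end{proof}

\subsection{Fluctuations of the charge}

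We now take $A(t)=R(\bar n_t)(\bar p-\bar q)$ and define
$$
w_m(\om')=\om'(\cK Q_m)+\mathsf A_mc_m-\Phi_m(\bar c,\bar p,\bar q)-\mathsf A_m\bar c_m .
$$
Let $\mathsf d=|c-\bar c|_1+|p-\bar p|+|q-\bar q|$. If $\om'$ is not paired, then Lemma
\ref{lem:loss}, \eqref{eq:Phi} and $\sum|c_m|^2\le1$ give
$$
|w_m|\le C\mathsf d\,(1+|m||c_m|)+C\Big(\sum_{|x|\le|m|+2}|c_x-\bar c_x|^2\Big)^{1/2},
$$
and so $|w|_2\le C\mathsf d$. For paired states, $|w|_2\le C$ by Lemma \ref{lem:loss}. Since
$\PP_t(\rho<\bar\rho/2)\le CV$, we obtain
\begin{equation}\label{eq:source}
\E_t|w|_2^2\le C(V+e_3+u).
\end{equation}

\begin{prop}\label{prop:V}
Assume that $\re A>0$ on $[0,T]$, and let $\e,\Lambda$ be as in Proposition
\ref{prop:smooth}. Then
$$
\int_0^Te^{-2\Lambda t}V(t)\,dt\le8\e\int_0^Te^{-2\Lambda t}\,\E_t|w|_2^2\,dt .
$$
\end{prop}

\begin{proof}
Fix $\Xi$, $M$ and $\Theta$ as in Corollary \ref{cor:ric}. Let $\tilde\sS^{K,t}$ be the
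measure \eqref{eq:spec} for the centered $Q_m$, and put
$$
\Psi^K(t)=e^{-2\Lambda t}\sum_{|m|,|m'|\le M}\int\chi(\xi/\Xi)\,\Theta_{mm'}(t,\xi)\,
\tilde\sS^{K,t}_{mm'}(d\vt).
$$
Then $\Psi^K(T)=0$. Also $\Psi^K(0)\to0$, because by (A1) the initial measure has no atom at
$\vt=0$. In position space, $\Psi^K$ is a sum of the covariances of $Q_m(0)$ and $Q_{m'}(x)$
against kernels $k(t,x)$ with
$$
|k|+|\partial_tk|+K|k(t,x+1)-k(t,x)|\le CK^{-1}(1+|x|/K)^{-2}.
$$
We compute the increment of $\Psi^K$ by Lemma \ref{lem:zeno}. The map $\cK$ obeys the Leibniz
rule on $Q_m(0)^*Q_{m'}(x)$ except for boundedly many $x$, which contribute $O(1/K)$.

In the resulting formula we may add $\cH_0X_m$ to $\cK Q_m$, for any local $X_m$, with an
error $o(1)$. Indeed,
$$
Q_m^*\,\cH_0\tau_xX=\cH_0(Q_m^*\,\tau_xX)-(\cH_0Q_m)^*\,\tau_xX .
$$
The first term is $O(1/K)$ after integration in time, by Lemma \ref{lem:zeno}, and so is the
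mean of $\cH_0X$. The second contributes $O(1/K)$ after summation by parts in $x$, by
\eqref{eq:transport}.

Thus $\Psi^K$ evolves, up to $o(1)$, as if $Q'=(\xi\nabla-\mathsf A)Q+F$ with
$F_m=\cK Q_m+\cH_0X_m+\mathsf A_mQ_m$. Integrate \eqref{eq:diss} against
$e^{-2\Lambda t}\chi(\xi/\Xi)$ times the joint spectral measure of the centered $Q_m$ and
$F_m$, which is positive. The terms $\xi Q_{\pm(M+1)}$ are counted as part of the source. If
$\mathsf R^{K,t}_m$ denotes the spectral measure of the centered $F_m$, we get
\begin{align*}
&\sum_{|m|\le M}\lm^{-5/4}\int_0^Te^{-2\Lambda t}\!\int\chi(\xi/\Xi)\,d\tilde\sS^{K,t}_{mm}\,dt\\
&\qquad\le8\e\sum_{|m|\le M}\lm^{-9/4}\int_0^Te^{-2\Lambda t}\!\int\chi(\xi/\Xi)\,
d\mathsf R^{K,t}_m\,dt+C\e\,\Xi^2M^{-9/4}+o(1).
\end{align*}

As $K\to\infty$, the inner integral on the right may be bounded by the variance, under
$\om_t$, of the infinite spatial average of $F_m$. Choose $X_m$ so that $\cK Q_m+\cH_0X_m$
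approximates in norm the average of $\alpha_s(\cK Q_m)$ over a long time interval. This is
possible because the local observables form a core for $\cH_0$. By the mean ergodic theorem,
the variance then approaches the variance of $\om'(\cK Q_m)+\mathsf A_mc_m$ under $\PP_t$,
which is at most $\E_t|w_m|^2$.

Finally let $M\to\infty$ and then $\Xi\to\infty$. By Lemma \ref{lem:two}, the lower limit of
the left side is at least $\int_0^Te^{-2\Lambda t}V\,dt$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zero} and of parts (1) and (2)}

Let $t_0\ge0$ be the largest time such that the conclusion of Theorem \ref{thm:zero} holds on
$[0,t_0]$, and suppose that $t_0<\infty$. For a.e.\ $t\le t_0$, Proposition \ref{prop:fact}
gives
\begin{equation}\label{eq:final}
\om_t=\gamma_{\bar n_t}\boxtimes\bar\mu_t .
\end{equation}
By \eqref{eq:cbar} and Lemmas \ref{lem:spinflux} and \ref{lem:loss}, $(\bar n,\bar\mu)$ solves
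\eqref{eq:limit} on $[0,t_0]$. On this interval $\bar p>0$ by Lemma \ref{lem:unique}, and
$\bar\mu_t$ is $S^2$-ergodic because all $e_m$ vanish.

Lemma \ref{lem:strict} now gives $\re A>0$ on $[0,t_0]$ and $\bar\mu_{t_0}(Y)>0$. By
ergodicity, $\bar\mu_{t_0}(YS^kY)>0$ for some odd $k\ge5$. By continuity there are $a,h>0$ such
that, with $T=t_0+h$, we have $\re A\ge a$ on $[0,T]$ and $\bar\mu_t(YS^kY)\ge a$ on $[t_0,T]$.
Proposition \ref{prop:pair} and Chebyshev's inequality give $u\le C(V+e_{k+4})$ a.e.\ on
$[t_0,T]$. If $h$ is small, Lemmas \ref{lem:var} and \ref{lem:hier} and Gronwall's inequality
yield
$$
e_m(t)\le C_m\int_0^tV\,ds,\qquad u(t)\le C\Big(V(t)+\int_0^tV\,ds\Big),\qquad t\le T .
$$
Insert this into \eqref{eq:source} and Proposition \ref{prop:V}. Since $\Lambda\ge1$, we obtain
$$
\int_0^Te^{-2\Lambda t}V\,dt\le C\e\int_0^Te^{-2\Lambda t}V\,dt,
$$
with $C$ independent of $\e$ and $\Lambda$. For small $\e$ this forces $V=0$, and then $u=0$
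and $e_m=0$, on $[0,T]$. This contradicts the choice of $t_0$ and proves Theorem
\ref{thm:zero}.

Consequently every limit point satisfies \eqref{eq:final} and \eqref{eq:limit} on
$[0,\infty)$. By Lemma \ref{lem:unique} the whole family converges, which is (1). By
\eqref{eq:D}, $\om^K_t(X)-\hat\om^K_t(\pi X)\to0$ in $L^1(0,T)$, which gives (2). \qed

\subsection{Proof of part (3)}

We use the time $\theta$ and equation \eqref{eq:lin}. It gives
$\partial_\theta\rho=-2\nu(P_1)$. It conserves $\nu(\vec\sigma_1)=\mathbf m$, because
$P_1(\vec\sigma_1+\vec\sigma_2)=0$. So $\rho$ decreases to some $\rho_\infty\ge|\mathbf m|$. We
may assume $\rho_\infty>0$. Then $R(n_t)$ is bounded below, by weak-$*$ compactness of
$\{0\le n\le1\}$, and $\theta\to\infty$.

Let $0<\e<1$, and choose $\theta_0$ with $\int_{\theta_0}^\infty\nu(P_1)\,d\theta\le\e$. Put
$X=|\ell^{-1}\sum_{j=1}^\ell\vec\sigma_j|^2$. For $1\le j<\ell$, $X$ commutes with $P_j$, and
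$\|[X,P_j]\|\le C/\ell$ for $j=0,\ell$. Moreover $s_j^*Xs_j=P_jX'P_j$, where $X'$ is defined like
$X$ with the sum extended to $\ell+2$, so that $\|X'-X\|\le C/\ell$. Hence
$$
|\nu(\cG X)|\le C\nu(P_1)+C\ell^{-1}\nu(P_1)^{1/2},
$$
and $\nu(X)$ changes by at most $C\sqrt\e$ on $[\theta_0,\theta_0+\ell^2]$.

At some point of this interval $\nu(P_1)\le\e/\ell^2$. A transposition of two of the $\ell$
spins is a product of fewer than $2\ell$ adjacent transpositions $1-2P_j$. So at this point
$\nu(\vec\sigma_i\cdot\vec\sigma_j)\ge\rho-C\sqrt\e$ for all $i,j\le\ell$, and
$\nu(X)\ge\rho_\infty-C\sqrt\e$. At time $\theta_0$ the spin state is ergodic by Theorem
\ref{thm:zero}, so there $\nu(X)\to|\mathbf m|^2/\rho\le|\mathbf m|^2/\rho_\infty$ as
$\ell\to\infty$. Thus $\rho_\infty\le|\mathbf m|^2/\rho_\infty+C\sqrt\e$, and we let $\e\to0$.
\qed

\begin{thebibliography}{99}

\bibitem{BDD}{\sc I.\ Bouchoule, B.\ Doyon and J.\ Dubail},
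{\it The effect of atom losses on the distribution of rapidities in the one-dimensional Bose gas},
SciPost Phys., {\bf 9} (2020), 044.

\bibitem{BR}{\sc O.\ Bratteli and D.W.\ Robinson},
{\it Operator Algebras and Quantum Statistical Mechanics 1}, 2nd ed., Springer, 1987.

\bibitem{BFNPY}{\sc D.\ Burgarth, P.\ Facchi, H.\ Nakazato, S.\ Pascazio and K.\ Yuasa},
{\it Generalized adiabatic theorem and strong-coupling limits}, Quantum, {\bf 3} (2019), 152.

\bibitem{CHL}{\sc E.A.\ Carlen, D.A.\ Huse and J.L.\ Lebowitz},
{\it Boundary-driven quantum systems near the Zeno limit: steady states and long-time behavior},
arXiv:2512.12825.

\bibitem{Fa}{\sc M.\ Fagotti},
{\it On conservation laws, relaxation and pre-relaxation after a quantum quench},
J.\ Stat.\ Mech.\ (2014), P03016.

\bibitem{FF}{\sc M.\ Foss-Feig, A.J.\ Daley, J.K.\ Thompson and A.M.\ Rey},
{\it Steady-state many-body entanglement of hot reactive fermions},
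Phys.\ Rev.\ Lett., {\bf 109} (2012), 230501.

\bibitem{GR}{\sc J.J.\ Garc\'ia-Ripoll et al.},
{\it Dissipation-induced hard-core boson gas in an optical lattice},
New J.\ Phys., {\bf 11} (2009), 013053.

\bibitem{GKFGE}{\sc M.\ Gluza, C.\ Krumnow, M.\ Friesdorf, C.\ Gogolin and J.\ Eisert},
{\it Equilibration via Gaussification in fermionic lattice systems},
Phys.\ Rev.\ Lett., {\bf 117} (2016), 190602.

\bibitem{GLPS}{\sc F.\ Golse, P.-L.\ Lions, B.\ Perthame and R.\ Sentis},
{\it Regularity of the moments of the solution of a transport equation},
J.\ Funct.\ Anal., {\bf 76} (1988), 110--125.

\bibitem{GL}{\sc M.\ Green and D.J.N.\ Limebeer},
{\it Linear Robust Control}, Prentice Hall, 1995.

\bibitem{GPV}{\sc M.Z.\ Guo, G.C.\ Papanicolaou and S.R.S.\ Varadhan},
{\it Nonlinear diffusion limit for a system with nearest neighbor interactions},
Comm.\ Math.\ Phys., {\bf 118} (1988), 31--59.

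\bibitem{HW}{\sc P.\ Hartman and A.\ Wintner},
{\it The spectra of Toeplitz's matrices}, Amer.\ J.\ Math., {\bf 76} (1954), 867--882.

\bibitem{La}{\sc O.E.\ Lanford III},
{\it Time evolution of large classical systems},
Lecture Notes in Phys., {\bf 38}, Springer, 1975, 1--111.

\bibitem{LR}{\sc O.E.\ Lanford III and D.W.\ Robinson},
{\it Approach to equilibrium of free quantum systems},
Comm.\ Math.\ Phys., {\bf 24} (1972), 193--210.

\bibitem{LLR}{\sc F.\ Lange, Z.\ Lenar\v ci\v c and A.\ Rosch},
{\it Time-dependent generalized Gibbs ensembles in open quantum systems},
Phys.\ Rev.\ B, {\bf 97} (2018), 165138.

\bibitem{NVZ}{\sc B.\ Nachtergaele, A.\ Vershynina and V.A.\ Zagrebnov},
{\it Lieb-Robinson bounds and existence of the thermodynamic limit for a class of
irreversible quantum dynamics}, Contemp.\ Math., {\bf 552} (2011), 161--175.

\bibitem{OS}{\sc M.\ Ogata and H.\ Shiba},
{\it Bethe-ansatz wave function, momentum distribution, and spin correlation in the
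one-dimensional strongly correlated Hubbard model},
Phys.\ Rev.\ B, {\bf 41} (1990), 2326--2338.

\bibitem{Ro}{\sc D.\ Rossini et al.},
{\it Strong correlations in lossy one-dimensional quantum gases: from the quantum Zeno
effect to the generalized Gibbs ensemble}, arXiv:2011.04318.

\bibitem{RBDM}{\sc L.\ Rosso, A.\ Biella, J.\ De Nardis and L.\ Mazza},
{\it A dynamical theory for one-dimensional fermions with strong two-body losses:
universal non-Hermitian Zeno physics and spin-charge separation}, arXiv:2206.06837.

\bibitem{Sp}{\sc K.\ Sponselee et al.},
{\it Dynamics of ultracold quantum gases in the dissipative Fermi-Hubbard model},
Quantum Sci.\ Technol., {\bf 4} (2019), 014002.

\bibitem{Sy}{\sc N.\ Syassen et al.},
{\it Strong dissipation inhibits losses and induces correlations in cold molecular gases},
Science, {\bf 320} (2008), 1329--1331.

\bibitem{Zhu}{\sc B.\ Zhu et al.},
{\it Suppressing the loss of ultracold molecules via the continuous quantum Zeno effect},
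Phys.\ Rev.\ Lett., {\bf 112} (2014), 070404.

\end{thebibliography}
\end{document}
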